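\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Transitive projective planes:\\ a short proof of Gill's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gill proved that a point-transitive automorphism group of a finite projective plane of order $x$ has no components, unless the plane is Desarguesian and the group contains $PSL(3,x)$. We give a short proof. It uses the list of finite simple groups, but not the classification of their subgroups of odd index.
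\end{abstract}

\section{Background and main result}

All groups and planes are finite. A group \emph{acts transitively} on a projective plane if it is a group of automorphisms of the plane with one orbit on points. Conjecturally, only Desarguesian planes admit such a group. Wagner \cite{wagner} confirmed this when the group contains a non-trivial perspectivity. Kantor \cite{kantor} showed that a point-primitive group on a plane of order $x$ either contains $PSL(3,x)$ or is a regular or Frobenius group of prime degree. Camina \cite{camina}, following joint work with Praeger \cite{cp}, showed that each minimal normal subgroup of a transitive group is abelian or simple, except perhaps for four small values of $x$.

A \emph{component} of a group is a quasisimple subnormal subgroup. Our aim is a short proof of the following result of Gill \cite[Theorem A]{gill}.

\begin{theorema}
Let $G$ act transitively on a projective plane $\PP$ of order $x$. Then either
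\begin{itemize}
\item $\PP$ is Desarguesian, and $G$ contains $PSL(3,x)$ and is $2$-transitive on points; or
\item $G$ has no component, so that every minimal normal subgroup of $G$ is elementary abelian.
\end{itemize}
\end{theorema}

The proof in \cite{gill} takes the simple groups one family at a time. It places a point-stabilizer in one of the maximal subgroups of odd index listed in \cite{kantor,ls}, and then descends through the subgroups of that maximal subgroup. Along the way it needs the subgroup structure of the classical groups and of several exceptional groups, and a Diophantine theorem of Ljunggren. We know of no other proof; the stronger results in \cite{gill2} take Theorem A as their starting point.

The proof below uses none of these tools. It does depend on the Classification of Finite Simple Groups. About individual simple groups it needs standard facts on root subgroups and parabolic subgroups, Dickson's list of the subgroups of $PSL(2,q)$, and lower bounds for the indices of subgroups of the sporadic groups.

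\section{Overview of the proof}

In Section \ref{s:framework} we show that a counterexample has $x=u^2$ and a unique component $L$, and that each involution fixes a proportion $1/m$ of the points, where $m=u^2-u+1$. This much is known, and we include short proofs. The use of Baer involutions and of the prime divisors of $x^2+x+1$ comes from \cite{kantor}. The uniqueness of $L$ is \cite[Theorem 2]{gill}, and our proof condenses an argument on commuting subgroups from \cite{camina,cp}. The idea of computing $m$ by counting involutions is Gill's \cite[Lemma 13]{gill}. Sections \ref{s:alt} and \ref{s:rankone}, on the alternating and sporadic groups and two families of rank one, also follow the outline of \cite{gill}.

The main saving is in the other groups of Lie type. In characteristic $2$ (Section \ref{s:even}), the Bruhat decomposition shows that $m-1$ is divisible by a power of $2$ which is too large to divide $u(u-1)$. In odd characteristic $p$ (Section \ref{s:odd}), we work with a single long root subgroup $X$. We first show that $p>3$ and that $p$ divides the number of points. Then $X$ fixes either a subplane or no point at all, and we exclude both possibilities with the help of an elementary bound on $p$-groups inverted by an involution (Lemma \ref{l:invert}).

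\section{Framework results}\label{s:framework}

Let $Y$ be a group of automorphisms of a plane of order $y$, and write $\Fix(Y)$ for its set of fixed points. We use four classical facts; see \cite{dem} for the first three and \cite{wagner} for the last.
\begin{itemize}
\item[(P1)] $Y$ is transitive on points if and only if it is transitive on lines.
\item[(P2)] Either $\Fix(Y)$ is a subplane, or all but at most one of its points are collinear. A proper subplane has order at most $\sqrt y$. Hence $|\Fix(Y)|\le w^2+w+1$ if $y=w^2$ and $Y\neq1$.
\item[(P3)] An involution is either a perspectivity or a \emph{Baer involution}, that is, its fixed points and lines form a subplane of order $\sqrt y$.
\item[(P4)] If $Y$ is transitive and contains a non-trivial perspectivity, then the plane is Desarguesian and $Y\ge PSL(3,y)$.
\end{itemize}

Call a positive integer \emph{admissible} if it is divisible neither by $9$ nor by a prime congruent to $2$ modulo $3$. In particular such an integer is odd. The number $y^2+y+1$ is always admissible: it is non-zero modulo $9$, and $y$ has order $3$ modulo each of its prime divisors other than $3$.

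\begin{proposition}\label{p:frame}
Let $G$ act transitively on a plane $\PP$ of order $x$. Suppose that $G$ has a component $L$ and contains no non-trivial perspectivity. Then $x=u^2$ with $u\ge4$, the group $L$ is the only component of $G$, and $|Z(L)|$ is prime to $6$.
\end{proposition}

\begin{proof}
Put $v=x^2+x+1$. As $L$ is subnormal, its orbits on points and on lines have lengths dividing $v$. So each point and each line is fixed by some involution of $L$. By (P3) we have $x=u^2$, and every involution moves $u(u-1)(u^2+u+1)$ points. The perfect group $L$ consists of even permutations, so $4\mid u(u-1)$ and $u\ge4$.

Suppose that $L_1$ is another component, so that $[L,L_1]=1$. For each point $\alpha$ choose an involution $a_\alpha\in L$ fixing it, and for each line $\ell$ choose an involution $b_\ell\in L_1$ fixing it. Let $\alpha$ lie on $\ell$. If $a_\alpha$ moves $\ell$, then $b_\ell$ fixes both $\ell$ and its image under $a_\alpha$, and so fixes $\alpha$. Thus, for every flag, $a_\alpha$ fixes $\ell$ or $b_\ell$ fixes $\alpha$. Counting flags gives $v(u^2+1)\le 2v(u+1)$, which is false.

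Hence $L\unlhd G$. The groups $O_2(Z(L))$ and $O_3(Z(L))$ are then normal in $G$, so it suffices to show that each fixes a point. For the first this holds because $v$ is odd. The second lies in $U'$, where $U$ is a Sylow $3$-subgroup of $L$, because the transfer $L\to U/U'$ is trivial. Now $U$ has an orbit of length $1$ or $3$, and $U'$ fixes this orbit pointwise.
\end{proof}

\section{Basic results and notation}

\subsection{Projective planes}

In the first two lemmas, $\FF$ is any plane of order $y$, and $p>3$ is a prime dividing $y^2+y+1$.

\begin{lemma}\label{l:planar}
If a non-trivial $p$-group of automorphisms of $\FF$ fixes a point, then its fixed points form a subplane whose order $y'$ satisfies $y'\equiv y\pmod p$ and $y'<\sqrt y$.
\end{lemma}

\begin{proof}
We have $y+1\not\equiv0,1,2\pmod p$. So each fixed point is on at least three fixed lines, and dually. Thus the fixed points form a subplane, and $y'\equiv y\pmod p$. Since $y^2\not\equiv y\pmod p$, equality cannot hold in $y'\le\sqrt y$.
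\end{proof}

\begin{lemma}\label{l:invert}
Let $A\ne1$ be a $p$-group of automorphisms of $\FF$, and let $t$ be an involution of $\FF$ inverting every element of $A$. Then $t$ is a Baer involution and, writing $y=w^2$, we have $|A|\le w^2-w+1$.
\end{lemma}

\begin{proof}
Suppose that $t$ is a perspectivity, and take $1\ne a\in A$. Then $a=tt'$ with $t'$ conjugate to $t$. If $t$ and $t'$ share their centre or their axis, then $a$ is a perspectivity. If not, then $a$ fixes the common point of the two axes. Any other fixed point $\beta$ satisfies $\beta^t=\beta^{t'}$, and so lies on the line joining the two centres. Both cases contradict Lemma \ref{l:planar}. So $t$ is a Baer involution.

We prove the bound by induction on $y$. Observe that $A$ is abelian, and that $t$ fixes at most one point in any regular orbit of a subgroup of $A$. Indeed, if $t$ fixes $\beta$ and $\beta^b$, with $b\in A$, then $b^2$ fixes $\beta$. So if $A$ is semiregular on points then $|A|(w^2+w+1)\le w^4+w^2+1$, as required.

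Otherwise choose $1\ne a\in A$ with $\FF'=\Fix(a)$ as large as possible. This is an $A\langle t\rangle$-invariant subplane of order $y'\le w-1$, and $p$ divides its number of points. Let $B$ be its pointwise stabilizer in $A$, and let $\ell$ be a line of $\FF'$ fixed by $t$. By the choice of $a$, the group $B$ is semiregular on the $w^2-y'$ points of $\ell$ outside $\FF'$. At least $w-y'$ of these are fixed by $t$, so
\[
|B|\le\frac{w^2-y'}{w-y'}\le w^2-w+1 .
\]
We may therefore assume that $A\ne B$. By induction $t$ is a Baer involution on $\FF'$, with $y'=s^2$ say, and $|A:B|\le s^2-s+1$. Now $t$ fixes exactly $w-s$ points of $\ell$ outside $\FF'$, so $|B|\le w+s$. The result follows from
\[
(w^2-w+1)-(w+s)(s^2-s+1)=(w-s^2-1)(w+s-1)\ge0. \qedhere
\]
\end{proof}

Now let $G$, $L$ and $\PP$ be as in Proposition \ref{p:frame}, and set
\[
m=u^2-u+1,\qquad d=u^2+u+1,\qquad v=md .
\]
Then $m$ and $d$ are coprime, $m\ge13$ and $v<2m^2$. Write $H=L_\alpha$, where the point $\alpha$ may be chosen as convenient. Thus $H\ne L$ and $|L:H|$ divides $v$; in particular $H$ contains a Sylow $2$-subgroup of $L$. For a non-trivial element or subgroup $Y$ of $L$, let $n_Y$ be the number of its $G$-conjugates, and let $r_Y$ be the number of these which lie in $H$.

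\begin{lemma}\label{l:count}
We have $|\Fix(Y)|=vr_Y/n_Y$. Consequently $mr_Y\le n_Y$, with equality when $Y$ is an involution. The dual statements hold for lines and a line-stabilizer.
\end{lemma}

\begin{proof}
Count the pairs consisting of a conjugate of $Y$ and a point which it fixes. By (P2) and (P3), $|\Fix(Y)|\le d$, with equality for an involution.
\end{proof}

\subsection{Groups}

Write $k_p$ for the largest power of a prime $p$ dividing $k$, and put $L^\dag=L/Z(L)$. We use the following standard results.
\begin{itemize}
\item[(G1)] If $Y\le H$ and all $G$-conjugates of $Y$ in $H$ are conjugate in $H$, then $N_G(Y)$ is transitive on $\Fix(Y)$.
\item[(G2)] (Baer--Suzuki \cite[(39.6)]{asch}.) If $g\in H\setminus O_p(H)$, then $\langle g,g^h\rangle$ is not a $p$-group for some $h\in H$.
\item[(G3)] (Glauberman \cite{glaub}.) A Sylow $2$-subgroup of a non-abelian simple group contains at least two members of each class of involutions.
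\item[(G4)] (Borel--Tits \cite[\S3.1]{gls}.) If $L$ is of Lie type in characteristic $p$ and $O_p(H)\ne1$, then $H$ lies in a proper parabolic subgroup.
\end{itemize}

Since $|Z(L)|$ is prime to $6$, the Classification and the known Schur multipliers \cite[\S6.1]{gls} leave two possibilities. Either $L$ is an alternating or sporadic simple group, or it is a central quotient of a universal group of Lie type. We count ${}^2F_4(2)'$ as sporadic, and regard $Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $PSU(3,3)$ and $PSL(2,8)$.

\subsection{Hypothesis}

Suppose that Theorem A is false, and take a counterexample with $x$ least. Then $G$ has a component $L$, since a non-abelian minimal normal subgroup is a product of components. By (P4), $G$ contains no non-trivial perspectivity. The subgroup $O^2(G)$ contains $L$, and it is transitive because the number of points is odd. Replacing $G$ by it, we arrive at the following.

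\begin{hypothesis}
\begin{enumerate}
\item $G$, $L$ and $\PP$ are as in Proposition \ref{p:frame}.
\item $G$ has no subgroup of index $2$.
\item Theorem A holds for all planes of order less than $x$.
\end{enumerate}
\end{hypothesis}

We assume this from now on, and exclude every possibility for $L$. Each $L$-class $Y^L$ whose size we use below has at most two images under $\Aut(L)$. By the second condition it is then a $G$-class, so that $n_Y=|Y^L|$.

\section{$L$ is alternating or sporadic}\label{s:alt}

\begin{proposition}\label{p:alt}
$L$ is neither alternating nor sporadic.
\end{proposition}

\begin{proof}
Let $L=A_n$ and let $t$ be a double transposition, so that $mr_t=3\binom n4$. Put $k=\lfloor n/4\rfloor$. Then $H$ contains an elementary abelian group of order $4^k$ which has $3k$ double transpositions. This group has $d+(v-d)/4^k$ orbits on points, so $4^k$ divides $u(u-1)$. Hence
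\[
4^k(4^k-1)<m\le\frac1k\binom{4k+3}{4},
\]
which forces $k=1$. Now $m$ is an admissible divisor of $15$, $45$ or $105$, and $m\ge13$. So $n=7$, $m=21$ and $r_t=5$. The five involutions of $H$ then generate a normal Sylow subgroup $D_8$. This is centralized by an element of order $5$ in $H$, which is impossible in $A_7$.

If $L$ is sporadic, then the following data from \cite{atlas} show that it has no proper subgroup of admissible index.
\begin{center}\small
\begin{tabular}{l|c|c}
$L$ & admissible divisors & odd indices $>1$\\
 & of $|L|$ are at most & are at least\\ \hline
$M_{11},M_{12}$ & $3$ & $11$\\
$M_{22},M_{23},M_{24},J_2,HS,McL,Co_2,Co_3$ & $21$ & $22$\\
$J_1$ & $399$ & $1045$\\
${}^2F_4(2)',J_3,Suz,Ru,Fi_{22},Fi_{23},He,HN$ & $1029$ & $1600$\\
$Co_1,Fi_{24}'$ & $13377$ & $98280$\\
$O'N$ & $606081$ & $2857239$\\
$Ly,Th,J_4,B$ & $1613829$ & $8835156$\\
$M$ & $10^{12}$ & $10^{19}$
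\end{tabular}
\end{center}
This contradicts the fact that $|L:H|$ divides $v$.
\end{proof}

\section{$L$ is of Lie type in characteristic $2$}\label{s:even}

\begin{proposition}\label{p:even}
$L$ is not of Lie type in characteristic $2$.
\end{proposition}

Suppose otherwise. Let $U$, $T$ and $N$ be the usual Sylow $2$-subgroup, Cartan subgroup and monomial subgroup, so that $L=UNU$. Let $\Phi$ be the root system of the Weyl group $N/T$, scaled to consist of unit vectors, with reflections $w_\gamma$ and root subgroups $U_\gamma$. This notation covers the twisted groups too. For $\beta\in\Phi$, let $P_\beta$ be the parabolic subgroup generated by $T$ and the $U_\gamma$ with $(\gamma,\beta)\ge0$.

Let $t\in Z(U)$ be a long root involution; in a Suzuki or Ree group take any involution of $Z(U)$. The one fact we need is that $t$ lies in a root subgroup $U_\delta$ with
\[
O^{2'}(P_\delta)\le C_L(t)\le P_\delta ;
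\]
see \cite[\S\S3.2, 3.3]{gls} or \cite{as}.

\begin{proof}[Proof of Proposition \ref{p:even}]
Each member of $t^N$ lies in a root subgroup. Conjugating by the longest element of the Weyl group, we see that equally many, say $k$, belong to positive and to negative roots.

Take $s\in t^N\cap U_\beta$ with $\beta$ negative. Put $\Gamma=\{\gamma\in\Phi:(\gamma,\beta)<0\}$ and $c=\prod_{\gamma\in\Gamma}|U_\gamma|$. The number $c$ does not depend on $s$. Since $C_U(s)=U\cap P_\beta$, we have
\[
|s^U|=\prod_{\gamma\in\Gamma,\ \gamma>0}|U_\gamma| .
\]
The map $\gamma\mapsto-w_\beta(\gamma)$ preserves $\Gamma$ and the orders $|U_\gamma|$. It fixes the positive root $-\beta$ and pairs off the other members of $\Gamma$. The sum of each pair is a positive multiple of $-\beta$, so each pair contains a positive root. Therefore
\[
\sqrt{2c}\le|s^U|\le c .
\]
Let $e$ be the least of these orbit lengths. They are powers of $2$, so $e$ divides them all.

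Choose $\alpha$ with $U\le H$. Since $L=UNU$, every conjugate of $t$ is $U$-conjugate to a member of $t^N$. So the $r_t(m-1)$ conjugates outside $H$ form a union of at most $k$ of the orbits above. As $r_t\ge k$, this gives $m-1\le c$. As $r_t$ divides the odd number $n_t$, it also shows that $e$ divides $m-1=u(u-1)$, whence $e\le u$. Thus
\[
u(u-1)\le c\le\tfrac12e^2\le\tfrac12u^2,
\]
which contradicts $u\ge4$.
\end{proof}

\section{$L=PSL(2,q)$ or ${}^2G_2(q)$, $q$ odd}\label{s:rankone}

From here on $q$ is a power of an odd prime $p$.

\begin{proposition}\label{p:rankone}
$L$ is neither $PSL(2,q)$ nor ${}^2G_2(q)$.
\end{proposition}

\begin{proof}
Suppose otherwise. By the last two sections we may assume that $q>9$. A Sylow $p$-subgroup $U$ has $|U|+1$ conjugates. Any two of them meet trivially, and $U$ permutes the others regularly. As $|U|+1$ is even, $H$ does not normalize $U$. So $H$ contains at least $|U\cap H|^2-1$ of the $|U|^2-1$ non-trivial $p$-elements of $L$. If $v_p\le3$ we may take $|U:U\cap H|\le3$, and then Lemma \ref{l:count}, summed over the classes of $p$-elements, gives $m<10$. Hence $p\mid v$ and $p\equiv1\pmod3$, and so $L=PSL(2,q)$ with $q\ge13$.

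We recall the following from \cite[II.8]{huppert}. Let $q\equiv\epsilon\pmod4$, with $\epsilon=\pm1$. The involutions of $L$ form one class, of size $q(q+\epsilon)/2$, and their centralizers are maximal subgroups, dihedral of order $q-\epsilon$. There are at most two classes of four-groups, with normalizers $A_4$ or $S_4$. Four-groups in a Sylow $2$-subgroup are conjugate in it if they are conjugate in $L$. By Dickson's list, $H$ is dihedral (possibly of order $4$), or $A_4$, $S_4$ or $A_5$, or a subfield subgroup $PSL(2,q_0)$ or $PGL(2,q_0)$.

Take a four-group $V\le H$ and an involution $t\in V$, and write $r=r_t$. By (G1), $N_G(V)$ is transitive on $\Fix(V)$. Consider the action of $V$ on the plane $\Fix(t)$. It is not trivial, or else $\Fix(t)$ would be invariant under $\langle C_L(t),N_L(V)\rangle=L$, and hence fixed pointwise by $L$. Nor does $V$ induce a perspectivity, for the centre would be the only point on more than two fixed lines of $V$, and would be fixed by $N_G(V)$. So $u=s^2$ and $|\Fix(V)|=s^2+s+1$. Applying Lemma \ref{l:count} to $t$ and to $V$, we get
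\begin{equation}\label{e:psl2}
mr=\frac{q(q+\epsilon)}2,\qquad
f:=\frac{|L:H|}{m}=\frac{r(q-\epsilon)}{|H|}=j(s^2-s+1),
\end{equation}
where $j=|N_L(V):N_H(V)|$. Here $f$ divides $d$, so $j\in\{1,3\}$.

If $H=PGL(2,q_0)$, then $r=q_0^2$ and $p\mid f$. So $p\nmid m$, and $m\le(q+1)/2$. But $q$ is a square in this case, so an involution inverts $U$, and Lemma \ref{l:invert} gives $q\le m$. This is a contradiction.

For the other groups on the list $q\nmid r$, so $p$ divides $m=s^4-s^2+1$. Thus $s$ has order $12$ modulo $p$, so $p\equiv1\pmod{12}$ and $\epsilon=1$. Now \eqref{e:psl2} shows that $3\nmid r$. This excludes the four-group, $A_4$, $S_4$ and $A_5$, for which $r=3,3,9,15$.

If $H=PSL(2,q_0)$, then $j=1$ and $s^2-s+1=(q-1)/(q_0-1)\equiv1\pmod p$. So $s\equiv0$ or $1\pmod p$, which is false.

Finally let $H$ be dihedral of order $2c$, with $c\ge4$ even, and write $q-1=2ck$. Then $r=c+1$ and $j=3$, so
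\[
(c+1)k=3(s^2-s+1),
\]
and $3\mid k$. The cyclic subgroup of order $c$ in $H$ has $mr$ conjugates, just one of which lies in $H$. So it fixes $d/(c+1)$ points, all in the Baer subplane of its involution. By (P2), $d/(c+1)\le s^2+s+1$, that is, $c+1\ge s^2-s+1$. Hence $k=3$. Now $c+1$ divides $q(q+1)/2=(6c+1)(3c+1)$, and so divides $10$. This gives $q=25$, contrary to $p\equiv1\pmod3$.
\end{proof}

\section{$L$ is any other group of Lie type in odd characteristic}\label{s:odd}

\begin{proposition}\label{p:odd}
$L$ is not of Lie type in odd characteristic.
\end{proposition}

Suppose otherwise. By Proposition \ref{p:rankone}, $L^\dag$ appears in the table below, where $PSL^-$ means $PSU$ and $E_6^-$ means ${}^2E_6$. Let $X$ be a long root subgroup, of order $q$. (In a unitary group this is a group of transvections.) Let $P=N_L(X)$, a parabolic subgroup, and put $Q=O_p(P)$ and $A=Q/X$. We use the following standard facts; see \cite[\S\S3, 4]{cks} and \cite[\S\S2.6, 3.2]{gls}.
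\begin{itemize}
\item[(R1)] $X=Q'\le Z(Q)$, and $P$ acts on $X\cong GF(q)$ by scalars.
\item[(R2)] Call a conjugate $Y$ of $X$ \emph{opposite} to $X$ if $\langle X,Y\rangle$ is not a $p$-group. The group $Q$ permutes the opposite conjugates regularly. For such a $Y$ we have $K=\langle X,Y\rangle\cong SL(2,q)$. The involution $z$ of $K$ inverts $A$, and it centralizes $X$ and the Levi complement $C=N_P(Y)$.
\item[(R3)] If $p>3$, then $Q/X_0$ is extraspecial for every maximal subgroup $X_0$ of $X$.
\item[(R4)] If $p>3$ and $X<Q_0\le Q$ with $Q_0\unlhd P$, then $Q_0=Q$, unless $L^\dag=PSL(n,q)$. In that case $Q_0$ contains all transvections with the same axis as $X$, or all those with the same centre.
\end{itemize}
The order formulae give these values.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
$L^\dag$ & $|Q|$ & $n_X=|L:P|$\\ \hline
$PSL^\epsilon(n,q)$, $n\ge3$ & $q^{2n-3}$ & $(q^n-\epsilon^n)(q^{n-1}-\epsilon^{n-1})/((q-1)(q-\epsilon))$\\
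$PSp(2n,q)$, $n\ge2$ & $q^{2n-1}$ & $(q^{2n}-1)/(q-1)$\\
$\Omega(2n+1,q)$, $n\ge3$ & $q^{4n-5}$ & $(q^{2n}-1)(q^{2n-2}-1)/((q-1)(q^2-1))$\\
$P\Omega^\epsilon(2n,q)$, $n\ge4$ & $q^{4n-7}$ & $(q^n-\epsilon)(q^{n-2}+\epsilon)(q^{2n-2}-1)/((q-1)(q^2-1))$\\
$G_2(q)$ & $q^5$ & $(q^6-1)/(q-1)$\\
${}^3D_4(q)$ & $q^9$ & $(q+1)(q^8+q^4+1)$\\
$F_4(q)$ & $q^{15}$ & $(q^4+1)(q^{12}-1)/(q-1)$\\
$E_6^\epsilon(q)$ & $q^{21}$ & $(q^4+1)(q^9-\epsilon)(q^{12}-1)/((q-1)(q^3-\epsilon))$\\
$E_7(q)$ & $q^{33}$ & $(q^6+1)(q^{14}-1)(q^{18}-1)/((q-1)(q^4-1))$\\
$E_8(q)$ & $q^{57}$ & $(q^{10}+1)(q^{24}-1)(q^{30}-1)/((q-1)(q^6-1))$
\end{tabular}
\end{center}
In every row $n_X<q^2|Q|/(q-1)^2$. Hence
\begin{equation}\label{e:bounds}
n_X<\tfrac94|Q|\qquad\text{and}\qquad b:=\frac{n_X}{q+1}<2|A| .
\end{equation}
Counting opposite pairs shows that $K$ has $n_X|Q|/(q(q+1))=b|A|$ conjugates. So $b$ is an integer, and
\begin{equation}\label{e:z}
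mr_z=n_z\quad\text{divides}\quad b|A| .
\end{equation}

\subsection{$p>3$ and $p$ divides $v$}

\begin{lemma}\label{l:opp}
If $|Q:Q\cap H|\le3$, then $H$ lies in a proper parabolic subgroup.
\end{lemma}

\begin{proof}
We have $X=Q'\le H$. If the conclusion fails, then (G4) and (G2) show that $H$ contains a conjugate of $X$ opposite to $X$. Conjugating this by $Q\cap H$ gives $r_X\ge|Q|/3$. Then $m<27/4$ by Lemma \ref{l:count} and \eqref{e:bounds}, a contradiction.
\end{proof}

\begin{lemma}\label{l:par}
Suppose that $H$ lies in a maximal parabolic subgroup $P^*$, with unipotent radical $R$. Then $L^\dag$ is $PSL(n,q)$ or $E_6(q)$, and $|R:R\cap H|>3$.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl group and $W^*$ the subgroup corresponding to $P^*$. The odd number $|L:P^*|$ is a sum of $|W:W^*|$ powers of $q$, so $|W:W^*|$ is odd. Hence $-1\notin W$, since otherwise this central involution would lie in $W^*$, which fixes a non-zero vector. In type $D_n$ the possible indices $2^i\binom ni$ and $2^{n-1}$ are even, and in type $E_6$ they are $27$, $72$, $216$ and $720$. Two cases remain. In each we single out a normal subgroup $M$ of a Levi complement.
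\begin{itemize}
\item[(a)] $L^\dag=PSL(n,q)$, the Levi complement has blocks of sizes $k\ge n-k$, and $\binom nk$ is odd. The binary expansions of $k$ and $n-k$ are then disjoint. So one of them is even, and either $k\ge4$ or $(n,k)=(3,2)$. Let $M=SL(k,q)$.
\item[(b)] $L^\dag=E_6(q)$, and $R$ is a half-spin module, of order $q^{16}$, for $M=Spin^+(10,q)$.
\end{itemize}
In both cases $R$ is abelian, and $P^*$ has an element $g$ of order $4$ whose square inverts $R$. In (a), take $g^2$ to be $-1$ on the block of even size and $1$ on the other. In (b), take $g$ in $Spin(3,q)\cong SL(2,q)$. By Sylow's theorem we may assume that $g\in H$. Then $R/(R\cap H)$ cannot have order $3$, as $g^2$ would act trivially on it. So we assume that $R\le H$ and seek a contradiction.

If $L=PSL(3,3)$, then $mr_z=117$, which forces $m=13$ and $r_z=9$. But $H$ contains the nine involutions of $Rg^2$ and also contains a four-group, so $r_z>9$. In all other cases $M$ is quasisimple.

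\emph{We claim that $RM$ fixes a point or a line.} No other conjugate of $R$ lies in $P^*$. This follows from Sylow's theorem and the Bruhat decomposition, because an element of $W$ which keeps every root of $R$ positive belongs to $W^*$. So $N_G(R)$ is transitive on $\Fix(R)$ by (G1), and $v=|L:P^*|\,|\Fix(R)|$.

Suppose that $M$ acts non-trivially on $\Fix(R)$, so that $|\Fix(R)|>3$. If $\Fix(R)$ is not a subplane, then a unique line contains all but at most one of its points, and $RM$ fixes this line. Suppose that it is a subplane, of order $y$. Since $RM\unlhd P^*\unlhd N_G(R)$, the image of $M$ is a component of the transitive group induced on it. By the third part of our hypothesis, this group lies between $PSL(3,y)$ and $P\Gamma L(3,y)$, and so $M/Z(M)\cong PSL(3,y)$. The only possibility is $M=SL(2,7)$ and $y=2$. But then $v=57\cdot7=399$, which is not of the form $x^2+x+1$. This proves the claim.

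Thus Lemma \ref{l:count} or its dual bounds $m$ in terms of the number of conjugates of $X$ in $RM$. In case (b), $M$ contains more than $q^{13}$ of them, by the table. Each has centralizer of index $q^4$ in the half-spin module $R$, so $RM$ contains more than $q^{17}$. Hence $m<\frac94q^4$, and $v<2m^2<q^{16}<|L:P^*|$. This is a contradiction.

In case (a), up to duality, $RM$ is the pointwise stabilizer of a subspace of codimension $k$. It contains the conjugates of $X$ whose axis contains this subspace. So
\[
m\le\frac{q^n-1}{q^k-1},\qquad\text{and hence}\qquad
2m^2>v\ge|L:P^*|=\prod_{i=0}^{k-1}\frac{q^{n-i}-1}{q^{k-i}-1}\ge m^k .
\]
Thus $(n,k)=(3,2)$ and $m\le q$. Now $v<2|L:P^*|$, so $H=P^*$. An involution fixes $q+2$ of the cosets of $P^*$, so $m=n_z/r_z=(q^2+q+1)/(q+2)$. This is not an integer.
\end{proof}

Suppose that $v_p\le3$. Then we can choose $\alpha$ with $|Q:Q\cap H|\le3$, so $H$ lies in a maximal parabolic subgroup by Lemma \ref{l:opp}. For its radical $R$, the number $|R:R\cap H|=|RH:H|$ divides $v_p$, contrary to Lemma \ref{l:par}. Therefore $p\mid v$ and $p\ge7$. In particular (R3), (R4) and Lemmas \ref{l:planar} and \ref{l:invert} all apply.

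\subsection{Case: $X$ fixes a point}

Here $\Fix(X)$ is a $P$-invariant subplane of order less than $u$, and $p$ divides its number of points. Take $\alpha\in\Fix(X)$, and let $Q_0$ be the kernel of the action of $Q$ on $\Fix(X)$. We show first that $Q_0=X$. Suppose not, and apply (R4).

Let $L^\dag=PSL(n,q)$. Up to duality, there is a hyperplane such that $H$ contains all transvections with this axis. Let $D$ be the intersection of all such hyperplanes. If $D=0$, then $H$ contains all elementary matrices with respect to some basis, and so $H=L$. Thus $D\ne0$. Now $H$ lies in the stabilizer of $D$ and contains its unipotent radical, contrary to Lemma \ref{l:par}.

In the other cases $Q=Q_0\le H$, so $L^\dag=E_6(q)$ by Lemmas \ref{l:opp} and \ref{l:par}. Then $P$ is maximal in $L$, and $Q$ contains a conjugate $X_1\ne X$ of $X$. We have $\Fix(X)\subseteq\Fix(X_1)$, and hence equality. So $\Fix(X)$ is invariant under $\langle P,N_L(X_1)\rangle=L$, and is fixed pointwise by $\langle X^L\rangle=L$. This is again a contradiction.

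So $A$ acts faithfully on $\Fix(X)$. It is inverted by $z$, and Lemma \ref{l:invert} gives $|A|<u$. Hence $m>|A|^2$. On the other hand $r_z\ge2$ by (G3), so \eqref{e:bounds} and \eqref{e:z} give $m<|A|^2$. This case is excluded.

\subsection{Case: $X$ fixes no point}

The group $X$ acts on the Baer subplane $\BB=\Fix(z)$, so $p\mid d$ and $p\nmid m$. By \eqref{e:z}, $m$ divides $b$. Therefore $m<2|A|$, and so $u<2|A|^{1/2}$.

For any point $\beta$, the group $X_\beta$ lies in a maximal subgroup $X_0$ of $X$. The image of $Q_\beta$ in the extraspecial group $Q/X_0$ meets the centre trivially, so it has order at most $|A|^{1/2}$. Thus every $Q$-orbit has length at least $p|A|^{1/2}$, and
\[
d_p=v_p\ge7|A|^{1/2}>3u .
\]
If $u=s^2$, then $d$ is the product of the coprime integers $s^2+s+1$ and $s^2-s+1$, each less than $2u$. So $u$ is not a square, and every involution of the plane $\BB$ is a perspectivity.

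By Lemma \ref{l:planar}, each non-trivial $p$-element of $C_L(z)$ acts non-trivially on $\BB$. We deduce that $C$ induces a group of even order on $\BB$. Indeed, if $L^\dag=PSL^\epsilon(3,q)$ then some element of $C$ inverts $X$. Otherwise $P$ is not a Borel subgroup, and $C$ contains a quasisimple subgroup of order divisible by $p$.

So some $g\in C$ induces an involutory perspectivity on $\BB$. As $X$ is faithful on $\BB$, the element $g^2$ centralizes $X$. By (R1), $g$ either centralizes or inverts $X$. In the first case $X$ fixes the centre of the perspectivity, contrary to assumption. The second case contradicts Lemma \ref{l:invert}, applied to $\BB$.

This proves Proposition \ref{p:odd}. Together with Propositions \ref{p:alt} and \ref{p:even}, it leaves no possibility for $L$, and Theorem A follows. \qed

\end{document}
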